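\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\Comp}{\mathcal C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[A short proof of exact controllability for anisotropic 1D PDE]
{A short proof of the exact controllability of anisotropic 1D partial differential equations between analytic states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Laurent, Rivas and Rosier on the local exact controllability, between analytic states, of semilinear equations of order $N$ in time and $M>N$ in space. The formal Cauchy problem in time and the Cauchy problem in space are solved by the same contraction argument, in a weighted $\ell^1$ algebra where differentiation is a shift of indices. The boundary conditions are imposed at the end by a linear projection. The argument also lowers the required radius of analyticity from $4Me^{N/(eM)}$ to $1/\cos(\pi N/(2M))$.
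\end{abstract}

\maketitle

\textbf{2020 Mathematics Subject Classification:} 93B05, 35A10.

\medskip
\textbf{Keywords:} exact controllability; anisotropic PDEs; Gevrey classes; Banach algebras; Borel interpolation.

\tableofcontents

\section{Introduction}

Let $1\le N<M$ be integers and set $\lambda:=M/N>1$. We study the real-valued solutions of
\begin{align}
\partial_t^Ny&=Py+f(x,Y^x), && x\in[0,1],\ t\in[0,T],\label{pde}\\
BY^x(0,t)&=0, && t\in[0,T],\label{bc}\\
Y^t(x,0)&=Y_0(x), && x\in[0,1],\label{ic}
\end{align}
where
\[
Y^x:=(y,\partial_xy,\dots,\partial_x^{M-1}y),\qquad
Y^t:=(y,\partial_ty,\dots,\partial_t^{N-1}y),\qquad
P:=\sum_{j=0}^M\zeta_j\partial_x^j .
\]
The $\zeta_j$ are real, $\zeta_M\neq0$, and $B$ is any real matrix with $M$ columns, possibly zero. The controls are the traces at $x=1$, which are left free. The function $f\in C^\infty(\R^{M+1};\R)$ is assumed to be given on $[-1,1]^{M+1}$ by
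\begin{equation}\label{hypf}
f(x,\vec y)=\sum_{p\in\N^M\setminus\{0\}}\ \sum_{q\in\N}a_{p,q}\,x^q\,y_0^{p_0}\cdots y_{M-1}^{p_{M-1}},
\qquad |a_{p,q}|\le\frac{C_a}{b^{|p|}b_2^q},
\end{equation}
with $C_a>0$ and $b,b_2>1$.

For $R>1$ and $C>0$, let $\mathcal R_{R,C}$ be the set of functions on $[-1,1]$ of the form $\sum_{k\ge0}c_kx^k$ with $|c_k|\le CR^{-k}$. A smooth function $y$ on a rectangle belongs to the Gevrey class $G^{1,\lambda}$ if, for some $C>0$,
\[
|\partial_x^k\partial_t^ny|\le C^{k+n+1}\,k!\,(n!)^\lambda\qquad\forall k,n\in\N .
\]

The boundary conditions restrict the states that a smooth solution can visit. For each $l\in\N$ there are an integer $k_l$ and a smooth map $J_l$ such that every smooth solution of the PDE \eqref{pde} on a rectangle $[-1,1]\times[t_1,t_2]$ satisfies
\begin{equation}\label{Jl}
\partial_t^lY^x=J_l(x,Y^t,\partial_xY^t,\dots,\partial_x^{k_l}Y^t).
\end{equation}
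This is clear for $l=0$. To go from $l$ to $l+1$, differentiate in $t$ and replace each $\partial_x^k\partial_t^Ny$ by $\partial_x^k(Py+f(x,Y^x))$. We fix such maps, and we shall use nothing about them except \eqref{Jl}.

\begin{definition}
The \emph{compatibility set} is
\[
\Comp:=\big\{Y\in C^\infty([0,1];\R)^N;\ BJ_l\big(0,Y(0),Y'(0),\dots,Y^{(k_l)}(0)\big)=0\quad\forall l\in\N\big\}.
\]
\end{definition}

We shall prove the following result.

\begin{theorem}\label{main}
Set $\hat R:=1/\cos\frac{\pi}{2\lambda}$. Assume \eqref{hypf} with $b>1$ and $b_2>\hat R$, and let $R>\hat R$ and $T>0$. There is $\hat C>0$ such that, for any $Y_0,Y_1\in(\mathcal R_{R,\hat C})^N\cap\Comp$, system \eqref{pde}--\eqref{ic} has a solution $y\in G^{1,\lambda}([0,1]\times[0,T])$ with $Y^t(\cdot,T)=Y_1$ on $[0,1]$.
\end{theorem}

The main theorem of Laurent, Rivas and Rosier \cite[Theorem 1.2]{LRR} has the same conclusion under the assumption $b,b_2,R>4Me^{1/(\lambda e)}$. By concavity, $\cos\frac{\pi N}{2M}\ge1-\frac NM\ge\frac1M$. Hence $\hat R\le M$, and Theorem \ref{main} contains their result. As in \cite{LRR}, no well-posedness of the evolution problem is required.

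Martin, Rosier and Rouchon \cite{MRR} reached analytic states of the linear heat equation by combining the flatness approach with Borel interpolation. Laurent and Rosier \cite{LR} extended this to semilinear heat equations, and \cite{LRR} to the present setting. We keep the plan of these works: compute the time derivatives of $Y^x(0,\cdot)$ at $t=0$ and $t=T$ from the two states, interpolate them by Gevrey functions, and solve the equation in the $x$ direction. For semilinear heat equations, Ervedoza and Tendani-Soler \cite{ET} obtain a smaller domain of analyticity by another method, which relies on the heat semigroup and on parabolic null controllability.

The simplification lies in the way the plan is carried out. The proof in \cite{LRR} contains three separate nonlinear arguments: a global Nirenberg--Nishida theorem in a scale of Banach spaces, an induction that bounds the time derivatives, and a second induction that gives the analyticity in $x$. We replace all three by one use of the contraction principle. A derivative $\partial_x^k\partial_t^ny$ is measured against $r^{-k}\rho^{-\lambda n}m(k+\lambda n)$, where
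\[
m(s)=\sup_{z\ge K}z^se^{-z}.
\]
With this substitute for the factorial, the algebra property follows from the binomial formula, and all lower order terms gain a factor $1/K$. The ratio $\rho/r$ then decides which of $\partial_t^N$ and $\zeta_M\partial_x^M$ dominates, and we invert the dominant operator.

Solving nonlinear Cauchy problems by a fixed point in a Banach algebra of Gevrey functions is an idea of Wagschal \cite{W}, related to the formal norms of Leray and Waelbroeck \cite{LW}. A product estimate with weights depending on $k+\lambda n$ appears in \cite[Lemma 4.10]{LRR}. The interpolation result that we need, with its constant $\cos\frac{\pi}{2\lambda}$, is due to Mityagin \cite{Mi}; see Davron and Lissy \cite{DL} for a detailed account. We include a brief proof by duality, a classical method for Borel's problem (see \cite{Ca,Eh}). Apart from textbook analysis, no outside result is used.

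\begin{remark}\label{rk}
\begin{enumerate}
\item We do not claim that $\hat R$ is optimal. The interpolation step is the only reason why it exceeds $1$.
\item The proof is unchanged for complex-valued solutions and complex coefficients, except that no real part is taken in Lemma \ref{borel}. The series \eqref{hypf} may then also involve the $\overline{y_j}$, since conjugation preserves all our norms.
\end{enumerate}
\end{remark}

Section \ref{sec:ex} lists some examples. Section \ref{sec:cauchy} treats the two Cauchy problems. Section \ref{sec:jets} connects their solutions, and Section \ref{sec:proof} proves Theorem \ref{main}. The Appendix, which is not needed for the proof, comments on the interpolation constant.

\section{Examples}\label{sec:ex}

The table gives the radii for the Korteweg--de Vries, Boussinesq, Ginzburg--Landau and Kuramoto--Sivashinsky equations. The third line uses Remark \ref{rk}(2). The compatibility sets for the usual boundary conditions are described in \cite[Section 2]{LRR}.

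\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
Equation & $\lambda$ & $\hat R$ & Radius in \cite{LRR}\\ \hline
$\partial_ty=\partial_x^3y+\partial_xy+y\partial_xy$ & $3$ & $2/\sqrt3\approx1.15$ & $\approx13.6$\\
$\partial_t^2y=\pm\partial_x^4y+\partial_x^2y-\partial_x^2(y^2)$ & $2$ & $\sqrt2$ & $\approx19.2$\\
$\partial_ty=e^{i\theta}\partial_x^2y+e^{i\varphi}|y|^2y$ & $2$ & $\sqrt2$ & $\approx9.6$\\
$\partial_ty=-\partial_x^4y-\partial_x^2y-y\partial_xy$ & $4$ & $1/\cos\frac\pi8\approx1.08$ & $\approx17.5$
\end{tabular}
\end{center}

\section{Cauchy problems in the time and space variables}\label{sec:cauchy}

\subsection{Statement of the existence result}

We work with formal series $u=\sum_{k\ge0}u_k(t)\,x^k/k!$ whose coefficients $u_k$ belong to one of the following two algebras, each equipped with a submultiplicative seminorm:
\[
\A=\R[[t]],\quad [h]:=|h(0)|,\qquad\text{or}\qquad
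\A=C^\infty([0,T]),\quad [h]:=\max_{[0,T]}|h| .
\]
Given $r>1$, $\rho>0$ and $K\ge2$, we set for $s,\alpha\in\R$
\begin{equation}\label{norm}
m(s):=\sup_{z\ge K}z^se^{-z},\qquad
\|u\|_\alpha:=\sum_{k,n\ge0}\big[u_k^{(n)}\big]\,\frac{r^k\rho^{\lambda n}}{m(k+\lambda n-\alpha)} .
\end{equation}
The space $E_\alpha:=\{u;\ \|u\|_\alpha<\infty\}$ is a Banach space. Indeed, it is a weighted $\ell^1$ space in the first case, and a closed subspace of a weighted $\ell^1$ sum of copies of $C([0,T])$ in the second. We write the PDE as
\begin{equation}\label{formal}
\partial_t^Nu=\zeta_M\partial_x^Mu+F(u),\qquad
F(u):=\sum_{j<M}\zeta_j\partial_x^ju+\sum_{p,q}a_{p,q}\,x^q\prod_{j<M}(\partial_x^ju)^{p_j}.
\end{equation}
We shall see that the last series converges in $E_0$ when $r<b_2$ and $\|u\|_{M-1}\le1$.

\begin{theorem}\label{cauchy}
Let $1<r<b_2$, $\rho>0$ and $\gamma:=|\zeta_M|(\rho/r)^M$. For every large enough $K$, there is $\delta>0$ such that the following holds for all $\phi\in E_{M-1}$ with $\|\phi\|_{M-1}\le\delta$.
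\begin{enumerate}
\item Suppose that $\gamma<1$, $\A=\R[[t]]$ and $\partial_t^N\phi=0$. Then \eqref{formal} has a solution $u$ such that $t^N$ divides $u-\phi$ and $\|u\|_{M-1}\le\delta^{-1}\|\phi\|_{M-1}$.
\item Suppose that $\gamma>1$, $\A=C^\infty([0,T])$ and $\partial_x^M\phi=0$. Then \eqref{formal} has a solution $u$ such that $x^M$ divides $u-\phi$ and $\|u\|_{M-1}\le\delta^{-1}\|\phi\|_{M-1}$. The series $u$ converges on $[-1,1]\times[0,T]$, and its sum is a solution of class $G^{1,\lambda}$ of the PDE \eqref{pde} on this rectangle.
\end{enumerate}
\end{theorem}

\subsection{Estimates in the Gevrey type spaces}

Let $I_x$ denote formal integration from $x=0$. When $\A=\R[[t]]$, let $I_t$ denote formal integration from $t=0$.

\begin{lemma}\label{rules}
For $\alpha\in\R$ and $q\in\N$, we have
\begin{gather}
\|\partial_xu\|_{\alpha-1}\le r^{-1}\|u\|_\alpha,\qquad
\|\partial_tu\|_{\alpha-\lambda}\le\rho^{-\lambda}\|u\|_\alpha,\label{der}\\
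\|I_xu\|_{\alpha+1}=r\|u\|_\alpha,\qquad
\|I_tu\|_{\alpha+\lambda}=\rho^{\lambda}\|u\|_\alpha,\label{int}\\
\|u\|_{\alpha-1}\le K^{-1}\|u\|_\alpha,\label{gain}\\
\|x^qu\|_0\le(q+1)r^q\|u\|_0,\label{mult}\\
\|uv\|_\alpha\le\|u\|_\alpha\|v\|_\alpha\qquad\text{if }\alpha\ge0.\label{alg}
\end{gather}
\end{lemma}

\begin{proof}
Shifting an index in \eqref{norm} gives \eqref{der} and \eqref{int}. The supremum defining $m(s)$ is attained at $z=\max(K,s)$. Using the same $z$ for $m(s+1)$, we get
\begin{equation}\label{ratio}
m(s+1)\ge\max(K,s)\,m(s)\qquad\forall s\in\R,
\end{equation}
which proves \eqref{gain}. For $q\ge1$ we have $(x^qu)_{k+q}=(k+1)\cdots(k+q)\,u_k$, and \eqref{ratio} gives, for $s\ge k$,
\[
(k+1)\cdots(k+q)\,\frac{m(s)}{m(s+q)}\le\frac{k+q}{\max(1,k)}\le q+1 .
\]
This proves \eqref{mult}.

Now let $\alpha\ge0$, $0\le j\le k$, $0\le l\le n$ and $z,w\ge K$. The binomial formula and $\lambda\ge1$ give
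\[
\binom kj z^jw^{k-j}\le(z+w)^k,\qquad
\binom nl z^{\lambda l}w^{\lambda(n-l)}\le(z^\lambda+w^\lambda)^n\le(z+w)^{\lambda n}.
\]
Also $(zw)^{-\alpha}\le(z+w)^{-\alpha}$, because $z,w\ge2$. Multiply these three inequalities together and by $e^{-z-w}$, and take the supremum over $z$ and $w$. The result is
\[
\binom kj\binom nl\,m(j+\lambda l-\alpha)\,m\big(k-j+\lambda(n-l)-\alpha\big)\le m(k+\lambda n-\alpha).
\]
Since $(uv)_k^{(n)}=\sum_{j,l}\binom kj\binom nl u_j^{(l)}v_{k-j}^{(n-l)}$, we obtain \eqref{alg}.
\end{proof}

\subsection{Application to the semilinear equation}

\begin{proof}[Proof of Theorem \ref{cauchy}]
Let $\mathcal B$ be the closed unit ball of $E_{M-1}$. By \eqref{der} and \eqref{gain}, we have $\|\partial_x^ju\|_0\le\|u\|_{M-1}$ for $j<M$. The number
\[
L:=\sum_{j<M}|\zeta_j|+\sum_{p,q}|a_{p,q}|\,|p|\,(q+1)r^q
\]
is finite by \eqref{hypf}, and it does not depend on $K$. By \eqref{alg}, a monomial of degree $|p|$ in the $\partial_x^ju$, $j<M$, is a $|p|$-Lipschitz map from $\mathcal B$ to $E_0$. With \eqref{mult}, this shows that the series $F(u)$ converges in $E_0$ for $u\in\mathcal B$, and that $F:\mathcal B\to E_0$ is $L$-Lipschitz, with $F(0)=0$. Hence, by \eqref{gain},
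\begin{equation}\label{lip}
\|F(u)-F(v)\|_{-1}\le\frac LK\,\|u-v\|_{M-1}\qquad\forall u,v\in\mathcal B .
\end{equation}

Recall that $\lambda N=M$. By \eqref{der}, the operators $\partial_x^M$ and $\partial_t^N$ map $E_{M-1}$ to $E_{-1}$ with norms at most $r^{-M}$ and $\rho^{-M}$. By \eqref{int}, the operators $I_x^M$ and $I_t^N$ map $E_{-1}$ to $E_{M-1}$ with norms $r^M$ and $\rho^M$. Define
\begin{align*}
\Phi(u)&:=\phi+I_t^N\big(\zeta_M\partial_x^Mu+F(u)\big),
&\kappa&:=\gamma+\frac{\rho^ML}{K} &&\text{in case (1)},\\
\Phi(u)&:=\phi+\zeta_M^{-1}I_x^M\big(\partial_t^Nu-F(u)\big),
&\kappa&:=\frac1\gamma+\frac{r^ML}{|\zeta_M|K} &&\text{in case (2)}.
\end{align*}
In both cases $\Phi:\mathcal B\to E_{M-1}$ is $\kappa$-Lipschitz by \eqref{lip}, $\Phi(0)=\phi$, and $\kappa<1$ for large $K$. Set $\delta:=1-\kappa$. If $\|\phi\|_{M-1}\le\delta$, then $\Phi$ is a contraction of $\mathcal B$. Its fixed point $u$ satisfies $\delta\|u\|_{M-1}\le\|\phi\|_{M-1}$ and has the stated divisibility property. Applying $\partial_t^N$, respectively $\partial_x^M$, to $u=\Phi(u)$ gives \eqref{formal}.

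It remains to sum the series in case (2). Fix $\theta\in(1/r,1)$. For $z>0$,
\[
z^{k+\lambda n}e^{-z}=z^ke^{-\theta z}\,\big(z^ne^{-(1-\theta)z/\lambda}\big)^\lambda
\le\frac{k!}{\theta^k}\,(n!)^\lambda\Big(\frac{\lambda}{1-\theta}\Big)^{\lambda n}.
\]
Thus there is $A>0$ such that every $v\in E_0$ satisfies
\[
\big[v_k^{(n)}\big]/k!\le\|v\|_0\,(\theta r)^{-k}A^n(n!)^\lambda\qquad\forall k,n\in\N.
\]
Fix $r'\in(1,\theta r)$. Each series $\partial_t^nv$ converges uniformly for $t\in[0,T]$ and complex $|x|\le r'$, and its sum is bounded by $C\|v\|_0A^n(n!)^\lambda$. By Cauchy's inequalities, the sum of $v$ belongs to $G^{1,\lambda}([-1,1]\times[0,T])$. Summation commutes with derivatives and products, and $\sup|v|\le C\|v\|_0$ on this rectangle. Applying this bound to $v^l$, using \eqref{alg} and letting $l\to\infty$, we get $\sup|v|\le\|v\|_0$.

Let $y$ be the sum of $u$. By the last inequality, $Y^x$ takes its values in $[-1,1]^M$, where \eqref{hypf} holds, and convergence in $E_0$ implies uniform convergence. The sum of $F(u)$ is therefore $\sum_{j<M}\zeta_j\partial_x^jy+f(x,Y^x)$, and \eqref{formal} becomes \eqref{pde}.
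\end{proof}

From now on we identify a series given by Theorem \ref{cauchy}(2) with its sum $y$, so that $y_k=\partial_x^ky(0,\cdot)$.

\section{Correspondence between formal solutions and smooth solutions}\label{sec:jets}

The time derivatives of $Y^x$ at a point determine all the other derivatives there.

\begin{lemma}\label{jets}
Let $u$ and $y$ be given by parts (1) and (2) of Theorem \ref{cauchy}, each with its own parameters, and let $\tau\in[0,T]$. If $y_k^{(n)}(\tau)=u_k^{(n)}(0)$ for all $n\in\N$ and $k<M$, then the same holds for all $n,k\in\N$.
\end{lemma}

\begin{proof}
For $v=u$ and for $v=y$, equation \eqref{formal} reads
\[
\zeta_Mv_{k+M}^{(n)}=v_k^{(n+N)}-F(v)_k^{(n)} .
\]
The series $F(v)$ converges in $E_0$, so $F(v)_k^{(n)}$ can be evaluated term by term. By Leibniz' rule, its value is given in both cases by the same expression in the values of the $v_j^{(l)}$ with $j<k+M$. The lemma follows by induction on $k$.
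\end{proof}

The next lemma is Mityagin's interpolation theorem \cite{Mi}, written for two points and in our norms. For $h\in\A$, seen as a series independent of $x$, the norm \eqref{norm} does not involve $r$, and we denote it by
\[
\|h\|_{\alpha,\rho}=\sum_{n\ge0}[h^{(n)}]\,\frac{\rho^{\lambda n}}{m(\lambda n-\alpha)} .
\]

\begin{lemma}\label{borel}
Let $K\ge2$ and $0<\rho_1<\sigma:=\rho_0\cos\frac{\pi}{2\lambda}$. There is $C>0$ with the following property. For any $d,\tilde d\in\R[[t]]$ with $S:=\|d\|_{0,\rho_0}+\|\tilde d\|_{0,\rho_0}<\infty$, there is $h\in C^\infty([0,T])$ such that $\|h\|_{M-1,\rho_1}\le CS$ and
\[
h^{(n)}(0)=d^{(n)}(0),\qquad h^{(n)}(T)=\tilde d^{(n)}(0)\qquad\forall n\in\N .
\]
\end{lemma}

\begin{proof}
Let $Q(w)=\sum c_nw^n$ be a complex polynomial, and set
\[
\nu:=\sup_{\xi\in\R}|Q(i\xi)|\,e^{-\sigma|\xi|^{1/\lambda}}.
\]
In the half-plane $\operatorname{Re}w\ge0$ we have $\rho_0\operatorname{Re}(w^{1/\lambda})\ge\sigma|w|^{1/\lambda}$, with equality on the boundary. So the functions $Q(\pm w)\exp(-\rho_0w^{1/\lambda})$ tend to $0$ at infinity in this half-plane and are bounded by $\nu$ on its boundary. The maximum principle yields $|Q(w)|\le\nu\exp(\rho_0|w|^{1/\lambda})$ for all $w\in\C$. Cauchy's inequality on the circles $|w|=(z/\rho_0)^\lambda$, $z\ge K$, then gives $|c_n|\le\nu\rho_0^{\lambda n}/m(\lambda n)$. Hence
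\[
\Big|\sum_nc_n\,d^{(n)}(0)\Big|\le S\nu .
\]
In other words, $Q(i\xi)e^{-\sigma|\xi|^{1/\lambda}}\mapsto\sum c_nd^{(n)}(0)$ is a linear form of norm at most $S$ on a subspace of $C_0(\R;\C)$. By the Hahn--Banach and Riesz theorems, it is represented by a complex measure $\mu$ of total variation at most $S$. The smooth function
\[
g(t):=\operatorname{Re}\int_\R e^{it\xi-\sigma|\xi|^{1/\lambda}}\,d\mu(\xi)
\]
satisfies $g^{(n)}(0)=d^{(n)}(0)$ (take $Q=w^n$) and
\[
\sup_\R|g^{(n)}|\le S\sup_{\xi\in\R}|\xi|^ne^{-\sigma|\xi|^{1/\lambda}}=S\Big(\frac{\lambda n}{e\sigma}\Big)^{\lambda n}.
\]
If $\lambda n\ge K$, the choice $z=\lambda n$ in \eqref{norm} gives
\begin{equation}\label{lower}
m(\lambda n-M+1)\ge(\lambda n)^{1-M}(\lambda n/e)^{\lambda n}.
\end{equation}
For these $n$, the $n$th term of $\|g\|_{M-1,\rho_1}$ is at most $S(\lambda n)^{M-1}(\rho_1/\sigma)^{\lambda n}$. Thus $\|g\|_{M-1,\rho_1}\le CS$. The same construction for $\tilde d$, followed by a translation, gives $\tilde g$ with $\tilde g^{(n)}(T)=\tilde d^{(n)}(0)$ and $\|\tilde g\|_{M-1,\rho_1}\le CS$.

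We glue these two functions as in \cite{MRR,LRR}. Fix $s\in(1,\lambda)$ and a Gevrey cutoff of order $s$, that is, a function $\chi$ equal to $1$ near $0$ and to $0$ near $T$, with $|\chi^{(n)}|\le C^{n+1}(n!)^s$ for all $n$ (see \cite[Theorem 1.3.5]{Ho}). By \eqref{lower}, the norms $\|\chi\|_{M-1,\rho_1}$ and $\|1-\chi\|_{M-1,\rho_1}$ are finite. By \eqref{alg}, the function $h:=\chi g+(1-\chi)\tilde g$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Set $\omega:=|\zeta_M|^{1/M}$. Since $\min(R,b_2)>\hat R$, we can choose $r_0,\rho_0,r_1,\rho_1$ such that
\[
\hat R<\omega\rho_0<r_0<\min(R,b_2),\qquad 1<r_1<\omega\rho_1<\omega\rho_0/\hat R .
\]
Fix $K$ so large that Theorem \ref{cauchy}(1) holds for $(r_0,\rho_0)$ and Theorem \ref{cauchy}(2) holds for $(r_1,\rho_1)$. Let $Y_0,Y_1\in(\mathcal R_{R,\hat C})^N\cap\Comp$. Below, $C$ denotes constants independent of $\hat C$, $Y_0$ and $Y_1$. We take $\hat C$ small enough for each of the four applications of Theorem \ref{cauchy}.

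\medskip
\noindent\emph{Step 1: the formal solutions.}
Write $Y_0=(Y_{0,n})_{n<N}$ and set $\phi:=\sum_{n<N}Y_{0,n}(x)\,t^n/n!$. With the parameters $(r_0,\rho_0)$,
\[
\|\phi\|_{M-1}\le\hat C\sum_{n<N}\rho_0^{\lambda n}\sum_{k\ge0}\frac{k!\,(r_0/R)^k}{m(k+\lambda n-M+1)}\le C\hat C,
\]
since the inner series converge by \eqref{ratio} and the ratio test. Theorem \ref{cauchy}(1) gives a formal solution $u$ with $\|u\|_{M-1}\le C\hat C$ and
\begin{equation}\label{data}
u_k^{(n)}(0)=Y_{0,n}^{(k)}(0)\qquad\forall k\in\N,\ \forall n<N .
\end{equation}
For $k<M$, \eqref{gain} and \eqref{norm} give
\[
\|u_k\|_{0,\rho_0}\le\|u_k\|_{M-1-k,\rho_0}\le\|u\|_{M-1}\le C\hat C .
\]
We obtain $\tilde u$ from $Y_1$ in the same way. Lemma \ref{borel} now provides $H=(h_0,\dots,h_{M-1})\in C^\infty([0,T])^M$ such that, for all $k<M$ and $n\in\N$,
\begin{equation}\label{H}
h_k^{(n)}(0)=u_k^{(n)}(0),\qquad h_k^{(n)}(T)=\tilde u_k^{(n)}(0),\qquad\|h_k\|_{M-1,\rho_1}\le C\hat C .
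\end{equation}

\medskip
\noindent\emph{Step 2: a trajectory from $Y_0$ to $Y_1$.}
Let $H$ be any function satisfying \eqref{H}, and set $\psi:=\sum_{k<M}h_k(t)\,x^k/k!$. With the parameters $(r_1,\rho_1)$,
\[
\|\psi\|_{M-1}=\sum_{k<M}r_1^k\,\|h_k\|_{M-1-k,\rho_1}\le C\hat C .
\]
Theorem \ref{cauchy}(2) gives a solution $y\in G^{1,\lambda}([-1,1]\times[0,T])$ of the PDE \eqref{pde} with $Y^x(0,\cdot)=H$. By Lemma \ref{jets} and \eqref{data}, the functions $Y^t(\cdot,0)$ and $Y_0$ have the same Taylor series at $x=0$. Both are analytic on $[-1,1]$, so they are equal. Likewise $Y^t(\cdot,T)=Y_1$.

\medskip
\noindent\emph{Step 3: the boundary conditions.}
Apply \eqref{Jl} to this solution at the points $(0,0)$ and $(0,T)$. Since $Y_0,Y_1\in\Comp$, we find
\[
H^{(l)}(0)\in\ker B,\qquad H^{(l)}(T)\in\ker B\qquad\forall l\in\N .
\]
Let $\Pi$ be the orthogonal projection of $\R^M$ onto $\ker B$. Then $\Pi H$ has the same derivatives as $H$ at $0$ and at $T$. Thus it also satisfies \eqref{H}, with $C$ replaced by $MC$. Step 2, applied to $\Pi H$, gives a solution of class $G^{1,\lambda}$ which goes from $Y_0$ to $Y_1$ and satisfies $BY^x(0,t)=B\Pi H(t)=0$ for all $t\in[0,T]$. Its restriction to $[0,1]\times[0,T]$ is the required solution. \qed

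\appendix
\section{On the constant in the interpolation lemma}

The interpolation result used in \cite[Lemma 4.12]{LRR}, which is taken from \cite{MRR}, states that a sequence bounded by $(\lambda n)!$ is the sequence of derivatives at $0$ of a function $h$ with $|h^{(n)}|\le CD^n(\lambda n)!$, for any $D>e^{1/e}$. This would give a smaller radius than $\hat R$. We have not used it, because it conflicts with the optimality of Mityagin's constant (see \cite{Mi,DL}). Here is a direct check for $\lambda=2$.

Suppose that $h^{(n)}(0)=(2n)!$ and $|h^{(n)}|\le CD^n(2n)!$ near $0$. Multiplying by a Gevrey cutoff as in Lemma \ref{borel}, we may assume that $h$ has compact support, at the cost of an arbitrarily small increase of $D$. Then $|\xi|^n|\hat h(\xi)|\le CD^n(2n)!$. Summing with the weights $\sigma^{2n}/(2n)!$ shows that $\cosh(\sigma|\xi|^{1/2})\hat h(\xi)$ is bounded for every $0<\sigma<D^{-1/2}$. Since $|\operatorname{Re}\sqrt{i\xi}|=\sqrt{|\xi|/2}$, the function
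\[
x\mapsto\frac1{2\pi}\int_\R\cosh\big(x\sqrt{i\xi}\big)\,\hat h(\xi)\,d\xi
\]
is analytic on the real interval $|x|<\sqrt{2/D}$. Near $0$ it equals $\sum_nh^{(n)}(0)x^{2n}/(2n)!=(1-x^2)^{-1}$. Hence $D\ge2>e^{1/e}$. As Theorem \ref{main} shows, the statement of \cite[Theorem 1.2]{LRR} is not affected.

\end{document}
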